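\documentclass[amsmath,amssymb,aps,pre,preprint]{revtex4-1}
\begin{document}

\title{Casimir force of a dilute Bose gas in a parallel plate geometry:\\ the complete two-loop correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the zero-temperature Casimir force of a dilute Bose gas in a periodic slab to two loops, that is, to relative order $n_s^{1/2}$ in the gas parameter $n_s$. The calculation includes the sunset diagram, which Hartree-Fock schemes omit although it is of the same order as the diagrams they keep. The result is finite at every distance and involves no interaction parameter other than the scattering length. At large distance $L$, measured in healing lengths, we obtain the two-loop coefficients of $L^{-4}$, $L^{-6}$, $L^{-8}\ln L$ and $L^{-8}$ in closed form. No odd power occurs, so the $L^{-7}$ correction found in the improved Hartree-Fock approximation is absent. The logarithm comes from the interaction of three phonons, and its coefficient is fixed by the Gr\"uneisen parameter.
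\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Confining a gapless field changes its zero-point energy and produces a force \cite{Casimir}. In a Bose-Einstein condensate the gapless field is the phonon. Phonons interact directly with one another, so a condensate is a natural system in which to ask how interactions between the quanta change the Casimir force.

The force due to free Bogoliubov quasiparticles, which is the one-loop approximation, is well understood \cite{Pomeau,Edery,Schiefele,Biswas}. For a slab of thickness $\ell$ with periodic boundary conditions, Edery \cite{Edery} obtained the energy per area $-\pi^2\hbar c_0/(90\ell^3)$, where $c_0$ is the Bogoliubov sound speed, and the corrections due to dispersion. Schiefele and Henkel \cite{Schiefele} gave a formula for all $\ell$. The same mode sum describes the crossover to lower dimension \cite{Ilg,Zin}. Recent studies of finite-range interactions \cite{Canfora} and of the sound speed in a confined gas \cite{Beenakker} also start from the one-loop energy.

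Thu and Song \cite{ThuSong} went beyond one loop with the improved Hartree-Fock (IHF) approximation. They reported a correction to the force proportional to $n_s^{1/2}/\ell^7$, where $n_s$ is the gas parameter. The scheme has since been applied to the canonical ensemble \cite{Canonical} and to mixtures \cite{ThuMix}. It keeps the double-bubble diagrams, with weights adjusted to preserve the Goldstone mode. It leaves out the sunset diagram, which has two cubic vertices and is of the same order in $n_s$. For the unbounded gas all two-loop diagrams were evaluated by Braaten and Nieto \cite{Braaten}. To our knowledge this has not been done for the Casimir force.

Here we include every two-loop diagram in the slab. We obtain a finite expression for the Casimir energy at arbitrary distance, Eq.~(\ref{all}), and the large-distance expansion of the force through order $\ell^{-8}$, Eq.~(\ref{force}). The framework is renormalized perturbation theory for the dilute gas \cite{Braaten,Andersen}. The coefficients are exact at two loops, and we make no claim about convergence of the loop expansion.

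The gas is described by the Euclidean Lagrangian
\begin{equation}
{\cal L}=\psi^*\Big(\hbar\partial_\tau-\frac{\hbar^2}{2m}\nabla^2-\mu\Big)\psi+\frac g2|\psi|^4,
\qquad g=\frac{4\pi\hbar^2a_s}{m},
\label{L}
\end{equation}
with atomic mass $m$ and scattering length $a_s>0$. As in Ref.~\cite{ThuSong}, the temperature is zero, the field has period $\ell$ along $z$, and a reservoir fixes the chemical potential $\mu$. We define
\begin{equation}
n_0=\frac\mu g,\quad n_s=n_0a_s^3,\quad \epsilon=\sqrt{\frac{n_s}{\pi}},\quad
\xi=\frac{\hbar}{\sqrt{2m\mu}},\quad L=\frac\ell\xi,
\end{equation}
and assume $\epsilon\ll1$ and $\ell\gg a_s$.

Section \ref{sec:2} gives the two-loop grand potential. In Section \ref{sec:3} we extract the Casimir force and compare it with earlier results. Section \ref{sec:4} contains the conclusion and outlook. Two integrals are evaluated in the appendices.

\section{The grand potential in the complete two-loop approximation}\label{sec:2}

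We use units $\hbar=2m=2\mu=1$. The unit of length is then $\xi/\sqrt2$, and the thickness and coupling constant become
\begin{equation}
D=\sqrt2\,L,\qquad g=32\pi^2\epsilon .
\end{equation}
Substituting $\psi=(2g)^{-1/2}+(\psi_1+i\psi_2)/\sqrt2$ in (\ref{L}) gives the interaction
\begin{equation}
{\cal L}_{int}=\frac{\sqrt g}{2}\psi_1(\psi_1^2+\psi_2^2)+\frac g8(\psi_1^2+\psi_2^2)^2 .
\end{equation}
The quadratic part is diagonalized by
$\psi_{1\bf k}=\sqrt{S/2}\,(a_{\bf k}+a^\dagger_{-\bf k})$ and
$\psi_{2\bf k}=-i(a_{\bf k}-a^\dagger_{-\bf k})/\sqrt{2S}$. The quasiparticle energy $E$ and the structure factor $S$ are
\begin{equation}
E(k)=k\sqrt{1+k^2},\qquad S(k)=\frac{k}{\sqrt{1+k^2}} .
\end{equation}
With the notation
\begin{equation}
\int_k=\frac1D\sum_{k_z\in2\pi\mathbb Z/D}\int\frac{d^2k_\perp}{(2\pi)^2},\qquad
P_{11}=\frac12\int_kS,\qquad P_{22}=\frac12\int_k\frac1S,
\end{equation}
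the grand potential per volume is $\Omega=-1/(8g)+\frac12\int_kE+\Omega_2+\cdots$, where $\Omega_2$ is of order $g$.

There are three contributions to $\Omega_2$. First, the quartic vertex gives the double bubbles,
$\frac g8(3P_{11}^2+3P_{22}^2+2P_{11}P_{22})$.
Second, the cubic vertex shifts the condensate. For uniform $\psi_1$ the energy density is
$\frac12\psi_1^2+\frac{\sqrt g}{2}(3P_{11}+P_{22})\psi_1$, with minimum $-\frac g8(3P_{11}+P_{22})^2$.
Third, the cubic vertex creates three quasiparticles with ${\bf k}_1+{\bf k}_2+{\bf k}_3=0$. Writing $S_i=S(k_i)$ and $E_i=E(k_i)$, the amplitude is
\[
V=\sqrt{\frac{g}{8S_1S_2S_3}}\,(3S_1S_2S_3-S_1-S_2-S_3).
\]
Second-order perturbation theory gives the sunset term $-\frac16\int_{k_1}\int_{k_2}V^2/(E_1+E_2+E_3)$. The total is
\begin{align}
\Omega_2&=\frac g4(P_{22}-3P_{11})(P_{22}+P_{11})-\frac g{48}\int_{k_1}\int_{k_2}\Phi(k_1,k_2,k_3),\label{O2}\\
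\Phi&=\frac{(S_1+S_2+S_3-3S_1S_2S_3)^2}{S_1S_2S_3\,(E_1+E_2+E_3)} .\label{Phi}
\end{align}

We regularize by continuing the number of directions parallel to the plates. Power divergences and operator-ordering constants then vanish, and $g$ is the physical coupling \cite{Braaten,Andersen}. The bulk values of the one-loop integrals are
\begin{equation}
P_{11}^\infty=\frac1{6\pi^2},\qquad P_{22}^\infty=-\frac1{12\pi^2},\qquad
\frac12\int\frac{d^3k}{(2\pi)^3}E=\frac1{30\pi^2}.
\label{bulk}
\end{equation}
The bulk sunset has a logarithmic divergence, which is absorbed by a three-body coupling \cite{Braaten}. At this order that coupling adds to $\Omega$ a constant independent of $D$, so it does not enter the Casimir energy. An effective range $r_e$ first enters at relative order $n_sr_e/a_s$, which is beyond our accuracy for $r_e\sim a_s$.

\section{Casimir force in the complete two-loop approximation}\label{sec:3}

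The Casimir energy and force per area are
\begin{equation}
{\cal E}_C=D\,[\Omega(D)-\Omega(\infty)],\qquad F_C=-\Big(\frac{\partial{\cal E}_C}{\partial D}\Big)_\mu .
\label{def}
\end{equation}

\subsection{Arbitrary distance}

We sort the terms of (\ref{O2}) by how the propagators wind around the slab, a standard device in finite-volume field theory \cite{Luscher}. For a function $f$ of $|{\bf k}|$, Poisson summation gives $\int_kf=\int d^3k\,f/(2\pi)^3+\langle f\rangle$, where
\begin{equation}
\langle f\rangle=\sum_{n\ne0}\int\frac{d^3k}{(2\pi)^3}e^{inDk_z}f
=\frac1{\pi^2D}\sum_{n=1}^\infty\frac1n\lim_{\alpha\to0^+}\int_0^\infty dk\,k f(k)\,e^{-\alpha k}\sin(nDk).
\label{avg}
\end{equation}
In the sunset each line carries a factor $e^{in_jDk_{jz}}$. The integers $(n_1,n_2,n_3)$ are defined up to a common shift, because the momenta add to zero. There are three cases.

(i) All $n_j$ are equal. This is the bulk term, which is subtracted in (\ref{def}).

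(ii) Exactly two are equal. These terms add up to $3\langle b/(2\pi^2S)\rangle$, with
\begin{equation}
b(k)=2\pi^2\int\frac{d^3q}{(2\pi)^3}\left[S(k)\,\Phi(k,q,|{\bf k}+{\bf q}|)-\frac{2[1-S(k)]^2}{q^2}\right].
\label{b}
\end{equation}
The subtracted term vanishes in dimensional regularization. The next term at large $q$ is of order $q^{-3}$ and odd in ${\bf q}$, so (\ref{b}) converges after angular integration.

(iii) All $n_j$ are different. We call the sum of these terms ${\cal T}[\Phi]$. Expand the square in (\ref{Phi}) and use $1/\sum E_j=\int_0^\infty d\tau\,e^{-\tau\sum E_j}$. This gives
\begin{align}
{\cal T}[\Phi]={\sum_{n_1,n_2}}'\int_0^\infty d\tau\int d^3r\,
\big[&3G_1G_{-1}G_{-1}+6G_{-1}G_0G_0\nonumber\\
&-18G_1G_0G_0+9G_1G_1G_1\big],\label{T}
\end{align}
where
\[
G_p(\tau,{\bf r})=\int\frac{d^3k}{(2\pi)^3}S^pe^{-E\tau+i{\bf k}\cdot{\bf r}} .
\]
In each product the factors are taken at ${\bf r}+n_1D\hat{\bf z}$, ${\bf r}+n_2D\hat{\bf z}$ and ${\bf r}$. The prime restricts the sum to distinct nonzero integers.

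The sum (\ref{T}) converges absolutely. Let ${\cal G}$ be the Fourier transform of $1/(\omega^2+k^2+k^4)$. For $\tau>0$,
\begin{equation}
G_1=-2\nabla^2{\cal G},\qquad G_0=-2\partial_\tau{\cal G},\qquad G_{-1}=2(1-\nabla^2){\cal G}.
\label{Gp}
\end{equation}
Each $G_p$ has the integrable singularity of a heat kernel at the origin and is smooth elsewhere. It is $O(R^{-3-p})$ at large $R=(\tau^2+r^2)^{1/2}$. The three singular points in (\ref{T}) are distinct. Divide the integration domain according to which of them is nearest. If the gaps between consecutive points are $jD$ and $j'D$, the decay just stated bounds the integral at fixed $D$ by a constant times $\ln(j+j')/(jj')^2$, which is summable.

Finally we insert $P_{11}=P_{11}^\infty+\langle S\rangle/2$ and $P_{22}=P_{22}^\infty+\langle S^{-1}\rangle/2$ in (\ref{O2}). The Casimir energy through two loops is
\begin{align}
\frac{{\cal E}_C}{D}&=\frac12\langle E\rangle+\langle h\rangle
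+\frac g{16}\langle S^{-1}-3S\rangle\langle S^{-1}+S\rangle-\frac g{48}{\cal T}[\Phi],\label{all}\\
h(k)&=-\frac{\epsilon}{S}\Big[2+\frac{10}3S^2+b(k)\Big].\label{h}
\end{align}
The first term of (\ref{all}) is the one-loop energy of Refs.~\cite{Edery,Schiefele}. The other three are the complete two-loop correction. They are finite for every $D>0$, and their sum is $\epsilon$ times a function of $D$ alone.

\subsection{Large distance}

The functions $E$, $S^{\pm1}$ and $h$ are smooth for $k>0$. At large $k$ they are bounded by a power of $k$ that is unchanged by applying $k\partial_k$; for $h$ this follows by scaling $q$ with $k$ in (\ref{b}). The behavior of (\ref{avg}) at large $D$ is therefore fixed by the expansion of $f$ at $k=0$, through
\begin{equation}
\langle k^\nu\rangle=-\frac{\Gamma(\nu+2)\sin(\pi\nu/2)\,\zeta(\nu+3)}{\pi^2D^{\nu+3}} .
\label{power}
\end{equation}
The powers $k^0,k^2,\dots$ do not contribute. For $J_j=\langle k^{2j-1}\rangle$ we have
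\begin{equation}
J_0=\frac1{6D^2},\quad J_1=-\frac{\pi^2}{45D^4},\quad J_2=\frac{8\pi^4}{315D^6},\quad J_3=-\frac{8\pi^6}{105D^8}.
\end{equation}
Let $\lambda_j=\zeta'(j)/\zeta(j)$, and let $\gamma_E$ be Euler's constant. Differentiating (\ref{power}) with respect to $\nu$ gives
\begin{equation}
\langle k^5\ln k\rangle=J_3\Big(\frac{49}{20}-\gamma_E+\lambda_8-\ln D\Big).
\label{log}
\end{equation}

We begin with $h$. Appendix \ref{app:A} shows that at small $k$ the function $b$ is a power series plus $\ln k$ times an even power series. The terms with even powers are
\begin{equation}
b^{\rm even}=-2-\frac{31}6k^2+\frac{286}{45}k^4+\Big(\frac35\ln\frac2k-\frac{20837}{3150}\Big)k^6+O(k^8\ln k).
\label{beven}
\end{equation}
The odd powers in $b$ become even powers in $h$ and can be omitted. Then
\begin{equation}
h=\epsilon\Big[\frac{11}6k-\frac{379}{180}k^3+\Big(\frac35\ln\frac k2+\frac{12947}{8400}\Big)k^5+O(k^7\ln k)\Big].
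\label{hexp}
\end{equation}

We turn to ${\cal T}[\Phi]$. Equation (\ref{Gp}) extends the integrand of (\ref{T}) evenly to $\tau<0$. Rescaling $\tau$ and ${\bf r}$ by $D$ turns the propagator into $1/(\omega^2+k^2+k^4/D^2)$. Its Fourier transform has an expansion in $D^{-2}$, valid in the sense of distributions and, away from the origin, with all derivatives. At any point at most one of the three factors in (\ref{T}) is singular, so the expansions can be multiplied. Higher terms decay faster at large separation, so the winding sums still converge. Hence we may expand $\Phi$ in homogeneous functions of the momenta, and a term of degree $2j$ contributes a multiple of $D^{-6-2j}$.

Let $e_1=k_1+k_2+k_3$ and $e_3=k_1k_2k_3$. Since $S=E-k^2S=E/(1+k^2)$, Eq.~(\ref{Phi}) can be written as
\[
\Phi=\sum_{\rm cyc}\frac{1-k_3^2}{S_1S_2}-6+\frac{W^2}{S_1S_2S_3\sum E_j},\qquad
W=\sum_jk_j^2S_j+3S_1S_2S_3 .
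\]
To leading order $W=6e_3+e_1(\sum k_j^2-\sum_{i<j}k_ik_j)$. Through degree two this gives
\begin{align}
\Phi&=36\frac{e_3}{e_1}+\sum_{\rm cyc}Q(k_1,k_2;k_3)-6+8\sum_jk_j^2,\label{Phiexp}\\
Q&=\frac1{k_1k_2}\Big[1+\frac u2-k_3^2-\frac98u^2-\frac{13}2w+\frac12uk_3^2+k_3^4\Big],\label{Q}
\end{align}
with $u=k_1^2+k_2^2$ and $w=k_1^2k_2^2$. The polynomial terms of (\ref{Phiexp}) do not contribute to ${\cal T}$. For the first term Appendix \ref{app:B} gives
\begin{equation}
{\cal T}[e_3/e_1]=\frac{\zeta(8)}{\pi^4D^8}\Big[\frac{38}7-36(\lambda_8-\lambda_4)\Big].
\label{T3}
\end{equation}

The function $Q$ is a polynomial in $k_3^2=u+2{\bf k}_1\cdot{\bf k}_2$, so its Fourier transform factorizes. We set $n_3=0$, sum over all nonzero $n_1$ and $n_2$, and subtract the terms with $n_1=n_2$. In the unrestricted sum, odd powers of ${\bf k}_1\cdot{\bf k}_2$ vanish. Differentiating $1/(2\pi^2r^2)$, the transform of $1/k$, shows that the tensor $\langle k_\alpha k_\beta/k\rangle$ equals $J_1\,{\rm diag}(-1,-1,3)$. Thus $({\bf k}_1\cdot{\bf k}_2)^2/(k_1k_2)$ contributes $11J_1^2$.

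In the terms with $n_1=n_2$ the two transforms are multiplied at the same point. The transform of $k^{2i-1}$ is $(-1)^i(2i)!/(2\pi^2r^{2i+2})$. These terms therefore add up to $\langle Q_*\rangle$, where $Q_*(k)$ is $-k/(2\pi^2)$ times the bracket in (\ref{Q}), after the replacements $k_3\to k$ and
\begin{equation}
k_1^{2i}k_2^{2j}\to\frac{(2i)!\,(2j)!}{(2i+2j+2)!}\,k^{2i+2j}.
\label{rule}
\end{equation}
Explicitly, $1\to\frac12$, $u\to k^2/6$, $u^2\to7k^4/90$ and $w\to k^4/180$. We obtain
\begin{align}
{\cal T}[Q]&=J_0^2-J_0J_1+\frac34J_0J_2+\frac{153}4J_1^2-\langle Q_*\rangle,\label{TQ}\\
Q_*&=-\frac1{2\pi^2}\Big(\frac k2-\frac5{12}k^3+\frac{331}{720}k^5\Big).
\end{align}
The remaining term of (\ref{all}) is
\begin{equation}
\langle S^{-1}-3S\rangle\langle S^{-1}+S\rangle=J_0^2-J_0J_1+\frac34J_0J_2-\frac{15}4J_1^2+O(D^{-10}).
\label{prod}
\end{equation}

All terms containing $J_0$ cancel between (\ref{TQ}) and (\ref{prod}). Up to $O(\epsilon D^{-10}\ln D)$, the two-loop part of (\ref{all}) is
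\begin{align}
\frac{{\cal E}_C^{(2)}}{D}={}&\epsilon\Big\langle\frac43k-\frac{76}{45}k^3+\Big(\frac35\ln\frac k2+\frac{3407}{3150}\Big)k^5\Big\rangle\nonumber\\
&-\frac{21}8gJ_1^2-\frac34g\,{\cal T}[e_3/e_1].
\label{collect}
\end{align}
In units of $g\zeta(8)/(\pi^4D^8)$, the three terms contribute at order $D^{-8}$
\[
\frac{27}2(\ln2D+\gamma_E-\lambda_8)-\frac{1323}{40}-\frac{3407}{140},\qquad
-\frac{49}4,\qquad 27(\lambda_8-\lambda_4)-\frac{57}{14}.
\]
Their sum, together with the lower orders, is
\begin{equation}
\frac{{\cal E}_C^{(2)}}{\epsilon}=-\frac{4\pi^2}{135D^3}-\frac{608\pi^4}{14175D^5}
+\frac{8\pi^6}{175D^7}\Big(\ln2D+\gamma_E+\lambda_8-2\lambda_4-\frac{4129}{756}\Big)+\cdots .
\end{equation}
The one-loop part is
\[
{\cal E}_C^{(1)}=\frac D2\Big(J_1+\frac{J_2}2-\frac{J_3}8+\cdots\Big)
=-\frac{\pi^2}{90D^3}+\frac{2\pi^4}{315D^5}+\frac{\pi^6}{210D^7}+\cdots .
\]

We now differentiate and return to $L$. Our unit of pressure is $4\sqrt2F_0$, where $F_0=gn_0/\xi^3$. The Casimir force through two loops is
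\begin{equation}
\boxed{
\begin{aligned}
\frac{F_C}{F_0}={}&-\frac{\sqrt2\,\pi^2}{30L^4}\Big(1+\frac83\epsilon\Big)
+\frac{\sqrt2\,\pi^4}{63L^6}\Big(1-\frac{304}{45}\epsilon\Big)\\
&+\frac{\sqrt2\,\pi^6}{120L^8}\Big\{1+\frac{48}5\epsilon\big[\ln(2\sqrt2L)+{\cal C}\big]\Big\}
+O\Big(\frac{1+\epsilon\ln L}{L^{10}}\Big),
\end{aligned}}
\label{force}
\end{equation}
where $\epsilon=(n_s/\pi)^{1/2}$ and
\begin{equation}
{\cal C}=\gamma_E+\frac{\zeta'(8)}{\zeta(8)}-2\frac{\zeta'(4)}{\zeta(4)}-\frac{4237}{756}\approx-4.90 .
\end{equation}
The derivation also fixes the form of all later terms. Only $k^{2j-1}$ and $k^{2j-1}\ln k$ contribute to the averages in (\ref{all}), and ${\cal T}[\Phi]$ is a series in $D^{-2}$. The two-loop force therefore contains only even powers of $1/L$, each multiplied by at most one logarithm.

\subsection{Checks and comparison with earlier results}

Three known properties of the bulk gas test the calculation. None was used above.

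First, the energy cannot depend on the fluctuation $J_0$ of the undifferentiated phase. The cancellation between (\ref{TQ}) and (\ref{prod}) agrees with this. So does the value $b(0)=-2$, which removes the $1/k$ term from $h$.

Second, the leading force should be $-\pi^2\hbar c/(30\ell^4)$ with the true sound speed $c$. By (\ref{bulk}) and dimensional analysis, the Lee-Huang-Yang pressure \cite{LHY} is $P=\mu^2/(2g)-(2\mu)^{5/2}/(30\pi^2)$. Then $mc^2=P'/P''$ gives $c=(\mu/m)^{1/2}(1+8\epsilon/3)$, in agreement with the first term of (\ref{force}).

Third, the coefficient of $\ln k$ in $h$ is the residue at a vanishing energy denominator, see (\ref{soft}). Multiplied by $\pi$, it should give the damping rate of the phonon amplitude. Indeed $\frac35\pi\epsilon k^5=3k^5/(640\pi mn_0)$, which is Beliaev's result \cite{Beliaev}.

Reference \cite{ThuSong} gives the correction $-\pi^{11/2}n_s^{1/2}/(2700\sqrt2L^7)$ to $F_C/F_0$. Equation (\ref{force}) is complete at that order in $n_s$ and has no such term. The leading correction is instead $-4\sqrt2\,\pi^{3/2}n_s^{1/2}/(45L^4)$. It strengthens the attraction, as the IHF correction does, but it remains a fixed fraction of the force at large distance. The sunset is essential here. Without it, (\ref{h}) would contain $-2\epsilon/k$ and give a spurious force proportional to $L^{-2}$.

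The terms after the first in (\ref{force}) do not follow from replacing $c_0$ by $c$ in the one-loop formula. In particular, the logarithm is absent for any free phonon whose energy is a power series in $k$.

The logarithm extends beyond the dilute limit if one assumes the usual quantum hydrodynamics of a Galilean superfluid with short-range forces \cite{Khalatnikov,Son}. Let $n$ be the density and $\gamma_G=d\ln c/d\ln n$ the Gr\"uneisen parameter. The cubic Hamiltonian density is $\frac12m\,\delta n\,{\bf v}^2+\frac16\mu''(n)\,\delta n^3$. It creates three phonons with amplitude $V$, where
\[
V^2=\frac{\hbar^3c\,e_3}{8mn}\Big[2\gamma_G-1+\sum_{i<j}\hat{\bf k}_i\cdot\hat{\bf k}_j\Big]^2
=\frac{\hbar^3c\,e_3}{8mn}\Big[2(1+\gamma_G)+\frac{e_1(e_1^2-4e_2)}{2e_3}\Big]^2
\]
and $e_2=\sum_{i<j}k_ik_j$. In this theory each additional loop costs $\ell^{-4}$ and each gradient correction costs $\ell^{-2}$. One-loop terms and their products are pure powers. At order $\ell^{-8}$ a logarithm can thus come only from the part of $V^2/(\hbar ce_1)$ that keeps its denominator, namely $\hbar^2(1+\gamma_G)^2e_3/(2mne_1)$. For the dilute gas $\gamma_G=1/2$, and this equals $\frac g8\cdot36e_3/e_1$, as in (\ref{Phiexp}). Rescaling the logarithm in (\ref{force}) accordingly gives
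\begin{equation}
F_C\big|_{\log}=\frac{\pi^4\hbar^2(1+\gamma_G)^2}{900\,mn}\,\frac{\ln(\ell/\ell_0)}{\ell^8},
\label{universal}
\end{equation}
where only the length $\ell_0$ depends on further microscopic details. This is a finite-size counterpart of known thermal logarithms, such as the $T^4\ln T$ shift of the sound speed \cite{Andreev,Escobedo} and the $T^8\ln T$ term in the pressure of a pion gas \cite{Gerber}.

\section{Conclusion and Outlook}\label{sec:4}

We have calculated the first correction in the gas parameter to the Casimir force of a Bose gas in a periodic slab. There are three results.

- The two-loop Casimir energy is given at every distance by (\ref{all}). It is finite and depends on the interaction only through the scattering length.

- At large distance the force is given in closed form by (\ref{force}). The $L^{-4}$ attraction is enhanced, the $L^{-6}$ repulsion is reduced, and an $L^{-8}\ln L$ term appears. There is no $L^{-7}$ term.

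- Within quantum hydrodynamics, the coefficient of the logarithm is fixed by the equation of state at any interaction strength, Eq.~(\ref{universal}).

We have not evaluated (\ref{all}) numerically, which would be needed for $L$ of order one. Hard walls make the condensate inhomogeneous and require a separate calculation. The decomposition by winding numbers also applies to periodic slabs of Bose mixtures, where it could be used to test the IHF predictions of Ref.~\cite{ThuMix}.

\appendix

\section{Expansion of $b(k)$}\label{app:A}

Let $q'=|{\bf k}+{\bf q}|$, so that $d^3q/(2\pi)^3=qq'\,dq\,dq'/(4\pi^2k)$. Put $q=\sinh(s+t)$, $q'=\sinh(s-t)$ and
\[
X=\sinh2s,\qquad Z=\cosh2s,\qquad Y=\cosh2t .
\]
Then $S(q)=\tanh(s+t)$, $S(q')=\tanh(s-t)$ and $E(q)+E(q')=XY$. From now on $S$ and $E$ have argument $k$. Equation (\ref{b}) becomes
\begin{equation}
b=\frac1k\int ds\,dt\,\Psi,\qquad \Psi=\frac{[X+S(2Y-Z)]^2}{E+XY},
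\end{equation}
on the domain $2\cosh s\,|\sinh t|<k<2\sinh s\cosh t$, with the linear divergence dropped. Write $\sigma=\sinh s$, $C=\cosh s$ and $\eta=\sinh^2t=k^2x^2/(4C^2)$. Cutoffs on $q$, $\sigma$ and $C$ give the same finite part, since their differences at large $s$ either vanish or are odd in $t$. We have $Y=1+2\eta$ and
\begin{equation}
b=\int_0^1dx\int_{\sigma_-}^\infty\frac{d\sigma}{C^2\sqrt{1+\eta}}\,\Psi,\qquad \sigma_-=\frac k2+O(k^3).
\label{bsigma}
\end{equation}
Division by the denominator gives
\begin{align}
\Psi&=\frac XY+\frac{E-2S\delta}{Y^2}+\frac{S^2\delta^2}{Y^2(E+XY)},\label{split}\\
\delta&=1+k^2-Y(2Y-Z)=k^2+2\sigma^2Y-6\eta-8\eta^2 .\nonumber
\end{align}
Let $b_1$, $b_2$, $b_3$ be the integrals of the three terms.

For $b_1$ we integrate over $s$ first. The variable $Z$ runs from $1+k^2/(Y+1)$ to $-1+k^2/(Y-1)$. With $y=\sinh2t$, the dropped divergence is at $y=0$, and
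\begin{align}
b_1&=\frac1k\int_0^k\frac{dy}{1+y^2}\Big(\frac{k^2}{y^2}-1\Big)=-1-\frac{1+k^2}k\arctan k\nonumber\\
&=-2-\frac23k^2+\frac2{15}k^4-\frac2{35}k^6+\cdots .
\label{b1}
\end{align}

For $b_2$, the integral (\ref{bsigma}) taken from $\sigma=0$ is $S$ times a power series in $k^2$, and hence is odd. The even part is minus the integral over $0<\sigma<\sigma_-$. This region is half of the square $|q|+|q'|<k$, and the integrand is even in $s$. With $\Pi=[(1+q^2)(1+q'^2)]^{1/2}$ we have $Z=\Pi+qq'$, $Y=\Pi-qq'$ and
\[
b_2^{\rm even}=-\frac S{4k}\int_{|q|+|q'|<k}\frac{dq\,dq'}{\Pi}\Big[4-\frac{2Z}Y-\frac{1+k^2}{Y^2}\Big].
\]
Put $u=q^2+q'^2$ and $w=q^2q'^2$. The part of the integrand even in both variables is
$1+\frac u2-k^2-\frac98u^2-\frac{13}2w+\frac32uk^2+\cdots$.
The moments of the square are $4k^2$ times the right side of (\ref{rule}). Therefore
\begin{equation}
b_2^{\rm even}=-Sk\Big(\frac12-\frac5{12}k^2+\frac{91}{720}k^4+\cdots\Big)
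=-\frac12k^2+\frac23k^4-\frac{47}{90}k^6+\cdots .
\label{b2}
\end{equation}

For $b_3$ we divide the range at $\sigma_0$, with $k\ll\sigma_0\ll1$. Terms containing nonzero powers of $\sigma_0$ cancel between the two parts and are omitted. Below $\sigma_0$ we expand in $\sigma$ and $k$ together. The integrand is odd under $(\sigma,k)\to(-\sigma,-k)$, so its homogeneous terms have degrees $5,7,\dots$. Logarithms therefore multiply only $k^6,k^8,\dots$, as stated before (\ref{beven}). With $\sigma=ky/2$ we have $\delta\simeq\frac12k^2(y^2+2-3x^2)$, and the leading term is
\begin{equation}
b_3^<=\frac{k^6}8\int_1^{2\sigma_0/k}dy\,\frac{y^4+2y^2+9/5}{1+y}
\;\to\;k^6\Big(\frac{19}{96}+\frac35\ln\frac{\sigma_0}k\Big).
\label{soft}
\end{equation}

Above $\sigma_0$ we expand in $k$ at fixed $\sigma$. With $C_0=(1+\sigma_0^2)^{1/2}$, the even part is
\[
b_3^>=S^2\int_{C_0}^\infty dC\sum_{j\ge0}\frac{2E^{2j}}{X^{2j+2}}\int_0^1\frac{\delta^2\,dx}{Y^{2j+3}\sqrt{1+\eta}} .
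\]
Let $v=1/C^2$, so that $X^2=4\sigma^2/v$ and $\sigma^2v=1-v$. For $j=0$ the integral over $x$ is
\begin{align*}
&4\sigma^4+k^2\Big(4\sigma^2-2\sigma^2v-\frac56\sigma^4v\Big)\\
&\quad+k^4\Big(1-v+\frac9{20}v^2-\frac32\sigma^2v+\frac{19}{20}\sigma^2v^2+\frac{43}{160}\sigma^4v^2\Big)+O(k^6).
\end{align*}
For $j=1$ it is needed through order $k^2$, where the extra factor $Y^{-2}$ adds $-\frac43k^2\sigma^4v$. For $j=2$ only $4\sigma^4$ is needed. Using $E^2=k^2+k^4$,
\begin{align*}
b_3^>=S^2\int_{C_0}^\infty dC\Big[&2(1-v)+\frac{k^2}{12}(19v-v^2)\\
&+k^4\Big(\frac3{5\sigma^2}-\frac35v-\frac{69}{320}v^2-\frac{29}{960}v^3\Big)+\cdots\Big].
\end{align*}
The finite parts are $\int v^j\,dC\to1/(2j-1)$ and $\int dC/\sigma^2\to\ln(2/\sigma_0)$. Hence
\[
b_3^>=S^2\Big[-4+\frac{14}9k^2+\Big(\frac35\ln\frac2{\sigma_0}-\frac{1627}{2400}\Big)k^4+\cdots\Big].
\]
The logarithm of $\sigma_0$ cancels against (\ref{soft}), and
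\begin{equation}
b_3^{\rm even}=-4k^2+\frac{50}9k^4+\Big(\frac35\ln\frac2k-\frac{50}9-\frac{12}{25}\Big)k^6+\cdots .
\label{b3}
\end{equation}
The sum of (\ref{b1}), (\ref{b2}) and (\ref{b3}) is (\ref{beven}).

\section{The three-phonon winding sum}\label{app:B}

Massless two-loop sum-integrals are known to reduce to products of one-loop ones \cite{Davydychev}. We need only the part with three distinct windings, and we evaluate it directly.

Set $D=1$ and introduce four-vectors $K_j=(\omega_j,{\bf k}_j)$ with $\sum K_j=0$. The transform of $ke^{-k|\tau|}$ is $2(1-\omega^2/K^2)$, so
\begin{equation}
\frac{e_3}{e_1}=4\int\frac{d\omega_1d\omega_2}{(2\pi)^2}\prod_j\Big(1-\frac{\omega_j^2}{K_j^2}\Big).
\label{B1}
\end{equation}
We need the Fourier transform at three distinct points $z_j=n_j$ of the $z$ axis. A term with at most one denominator is supported at coinciding points and drops out. A term without the denominator $K_3^2$ is a product of derivatives of $1/(4\pi^2R^2)$, taken at $\alpha=z_1-z_3$ and $\beta=z_2-z_3$. The sums over distinct nonzero integers $\alpha,\beta$ are
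\begin{equation}
{\sum}'\frac1{\alpha^4\beta^4}=4\zeta(4)^2-2\zeta(8)=\frac83\zeta(8),\qquad
{\sum}'\frac1{\alpha^5\beta^3}=-2\zeta(8),
\label{sums}
\end{equation}
where we used $\zeta(4)^2=\frac76\zeta(8)$. The transform of $\omega^2/K^2$ on the axis is $1/(2\pi^2z^4)$. Thus
\begin{equation}
{\cal T}[e_3/e_1]=\frac{8\zeta(8)}{\pi^4}-4U,
\label{B3}
\end{equation}
where $U$ is the winding sum of the transform of $\prod_j\omega_j^2/K_j^2$.

Write $K_j=({\bf p}_j,\kappa_j)$, with $\kappa_j=k_{jz}$ and ${\bf p}_j=(\omega_j,k_{jx},k_{jy})$. We may average the numerator over common rotations of the ${\bf p}_j$. Since these vectors add to zero, the isotropic tensor of rank six gives
\[
\overline{\omega_1^2\omega_2^2\omega_3^2}=\frac17p_1^2p_2^2p_3^2-\frac2{35}|{\bf p}_1\times{\bf p}_2|^2\sum_jp_j^2 .
\]
Substitute $p_j^2=K_j^2-\kappa_j^2$ and regard the result as a polynomial in the $K_j^2$. Monomials containing two different $K_j^2$ drop out. The constant term is $-\frac17\kappa_1^2\kappa_2^2\kappa_3^2$; call its contribution $U_0$. Let $U_1$ be the contribution of the monomials containing a single $K_j^2$, so that $U=U_0+U_1$.

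For $K_1^2=K_2^2=0$ and $K_3^2=A$ we have $4|{\bf p}_1\times{\bf p}_2|^2=A(4\kappa_1\kappa_2-A)$. The corresponding part of the integrand is
\[
\frac{10\kappa_1^2\kappa_2^2+(A-4\kappa_1\kappa_2)(A-\sum_j\kappa_j^2)}{70K_1^2K_2^2},
\qquad A\to2(\kappa_1\kappa_2+{\bf p}_1\cdot{\bf p}_2).
\]
On the axis, terms odd in ${\bf p}_1\cdot{\bf p}_2$ vanish and $({\bf p}_1\cdot{\bf p}_2)^2$ acts as $\kappa_1^2\kappa_2^2/3$. The numerator reduces to $\frac{34}3\kappa_1^2\kappa_2^2+4\kappa_1\kappa_2(\kappa_1^2+\kappa_2^2)$. Including the three choices of $j$ and using (\ref{sums}),
\begin{equation}
U_1=\frac3{1120\pi^4}{\sum}'\Big[\frac{408}{\alpha^4\beta^4}+\frac{192}{\alpha^5\beta^3}+\frac{192}{\alpha^3\beta^5}\Big]=\frac{6\zeta(8)}{7\pi^4}.
\label{U1}
\end{equation}

Next, $U_0$ is the winding sum of $\frac17\partial_1^2\partial_2^2\partial_3^2I$, where $\partial_j=\partial/\partial z_j$ and $I$ is the transform of $1/(K_1^2K_2^2K_3^2)$. Write each propagator as $e^{-p_jr_j}/(2p_j)$, with $r_j=|z-z_j|$. The momentum measure is $p_1p_2p_3\,dp_1dp_2dp_3/(8\pi^4)$, restricted by the triangle inequalities. Integration gives
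\[
32\pi^4I=\int_{-\infty}^\infty\frac{dz}{(r_1+r_2)(r_2+r_3)(r_3+r_1)}=\sum_{\rm cyc}\frac{\ln|x_3|}{x_1x_2},
\]
where $x_1=z_2-z_3$, $x_2=z_3-z_1$ and $x_3=z_1-z_2$. Differentiating one cyclic term,
\[
\partial_1^2\partial_2^2\frac{\ln|x_3|}{x_1x_2}
=\frac{4\ln|x_3|-6}{(x_1x_2)^3}-\frac4{x_3^2(x_1x_2)^2}-\frac6{x_3^4\,x_1x_2}.
\]
Fix $x_3=n\neq0$ and sum over integers $z_3\ne z_1,z_2$. Partial fractions give
\begin{gather*}
\sum\partial_3^2\frac1{x_1x_2}=-\frac4{n^4},\qquad
\sum\partial_3^2\frac1{(x_1x_2)^2}=\frac{24\zeta(4)}{n^2}-\frac{20}{n^6},\\
\sum\partial_3^2\frac1{(x_1x_2)^3}=\frac{72\zeta(4)}{n^4}-\frac{84}{n^8}.
\end{gather*}
There are three cyclic terms and two signs of $n$, so
\begin{align}
U_0&=\frac6{224\pi^4}\sum_{n=1}^\infty\Big[\Big(\frac{288\zeta(4)}{n^4}-\frac{336}{n^8}\Big)\ln n-\frac{528\zeta(4)}{n^4}+\frac{608}{n^8}\Big]\nonumber\\
&=\frac{\zeta(8)}{\pi^4}\Big[9(\lambda_8-\lambda_4)-\frac3{14}\Big].
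\label{U0}
\end{align}
Inserting (\ref{U1}) and (\ref{U0}) in (\ref{B3}) and restoring $D$ gives (\ref{T3}).

\end{document}
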